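\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\dfc}{\mathfrak d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Large deviations and averaging for stochastic reaction--diffusion systems with fast reactions, without ergodicity}
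\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle for fully coupled systems of stochastic reaction--diffusion equations in the fast reaction limit, in every space dimension $d$. The fast component oscillates on the time scale $\delta^2$ and the length scale $\delta$, so the fast dynamics lives in infinite volume. When the species diffuse at different rates the slow component oscillates too, and the problem is a hydrodynamic limit for a system whose invariant measures are unknown. We assume Lipschitz coefficients, monotone diffusion, nondegenerate noise and a growth condition at infinity. We assume no reversibility, contractivity, mixing or uniqueness of invariant measures, and no averaged equation needs to exist. The speed is $\delta^{-(d+2)}$, and the action is the space--time integral of a local Lagrangian defined by a stochastic cell problem. Without cross-diffusion this Lagrangian is the Legendre transform of the space--time pressure of the frozen fast equation. Under an additional dissipativity condition we obtain an averaging principle whose limit is a nonlinear diffusion equation. The lower bound is proved by tiling space--time with independent approximate solutions and steering the system onto the tiling by a linear feedback.
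\end{abstract}

\section{Introduction}

Fix $d\ge1$ and write $\T=(\R/\Z)^d$. Given small parameters $\delta>0$ and $\varepsilon=\varepsilon(\delta)\ge0$, consider the system
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\partial_tX^\delta&=\Delta\Psi_1(U^\delta)+f_1(U^\delta)+\sqrt\varepsilon\,Q_\delta\big[\sigma_1(U^\delta)\dot W\big],\\
\partial_tY^\delta&=\Delta\Psi_2(U^\delta)+f_2(U^\delta)+\frac1{\delta^2}\,b(U^\delta)+\frac1\delta\,Q_\delta\big[\sigma_2(U^\delta)\dot W\big]
\end{aligned}\right.
\end{equation}
for $U^\delta=(X^\delta,Y^\delta):[0,T]\times\T\to\R^{n_1}\times\R^{n_2}$. The term $b$ is a fast reaction, $f=(f_1,f_2)$ is a slow reaction, and $X^\delta$ collects the quantities that the fast reaction conserves. The map $\Psi=(\Psi_1,\Psi_2)$ is strongly monotone, the simplest case being a constant diffusion matrix. The noise $\dot W$ is white in space and time. The operator $Q_\delta$ is a convolution of range at most $\delta$, normalized so that $Y^\delta$ has fluctuations of order one.

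The purpose of large deviation theory for such systems is to eliminate the fast variable and describe the rare behavior of the slow one by an action functional. Hu, Salins and Spiliopoulos \cite{HSS}, whose paper is our starting point, did this for a model in which the diffusion of $Y$ is accelerated together with its reaction and the noise has a fixed covariance. They assume that the fast equation is contractive and that $\delta/\sqrt\varepsilon\to0$. Then the fast variable stays in equilibrium during a large deviation. They point to two obstacles beyond this setting. One arises when $d>1$ and $\sigma_1$ depends on $Y$. The other arises when $\delta/\sqrt\varepsilon\not\to0$, where the deviation changes the statistics of the fast variable. In both cases their lower bound would need nearly optimal feedback controls that are regular enough for an ergodic theorem to apply.

In \eqref{eq:system} only the reaction is fast, as is usual in chemical kinetics. We work in any dimension, let $\sigma_1$ depend on $Y$, and take $\delta/\sqrt\varepsilon$ to have a limit in $(0,\infty]$. Both obstacles are therefore present, and the scaling adds two more. First, in its natural units the fast equation lives on a torus of side $1/\delta$. Nondegenerate noise gives no mixing estimate that is uniform in the volume, and for bistable reactions in $d\ge2$ one expects phase transitions. Second, if the reacting species have different diffusivities, then $\Psi_1$ depends on $Y$. The variable $X^\delta$ then inherits the oscillations of $Y^\delta$ and cannot be frozen. Sending $\delta\to0$ becomes a hydrodynamic limit for a conservative, nonreversible system with unknown invariant measures. Even without noise the formal limit can be a forward--backward parabolic equation, compare \cite{PS}.

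Our main result, Theorem \ref{thm:ldp}, is that the large deviation principle holds nevertheless. Its speed is $\delta^{-(d+2)}$ and its action functional is
\begin{equation}\label{eq:Sintro}
S(\varphi)=\inf\Big\{\int_0^T\!\!\int_\T L(\varphi,w,r)\,dz\,dt\ :\ \partial_t\varphi=\Delta w+r\Big\}.
\end{equation}
The Lagrangian $L$ is a function of finitely many real variables. The number $L(x,w,r)$ is the least control cost, per unit of microscopic space--time volume, of maintaining the mean density $x$, the mean value $w$ of $\Psi_1$, and the mean production rate $r$. No ergodic property of any kind is assumed.

Two further theorems identify $L$ more closely. If $\Psi_1$ depends only on $X$, then $L$ is the Legendre transform of the pressure of the frozen fast field (Theorem \ref{thm:ham}). This is the spatially extended form of Freidlin's formula \cite{Fr}. If the system is dissipative, then $L$ vanishes exactly on a graph, and $X^\delta$ converges to the solution of an equation $\partial_t\bar X=\Delta\Phi(\bar X)+F(\bar X)$ (Theorem \ref{thm:avg}).

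For finite-dimensional diffusions, large deviations in averaging are well developed; see \cite{Fr,Ve,DS,Pu}. For stochastic PDEs, averaging was proved in \cite{CF,Ce}, large deviations were studied in \cite{WRD,HSS,HLL,HLY}, and moderate deviations in \cite{GSS}. These papers treat a dissipative fast equation in a fixed volume. Ioffe \cite{Io} considered a reaction--diffusion equation with a rapidly oscillating noise that does not feel the solution. Deterministic fast reaction limits are studied in \cite{BH,DDJ,PS}, and Peletier and Renger \cite{PR} take the fast reaction limit of the rate functional of a reaction network. Space--time large deviations and entropies for lattice dynamics with no slow variable appear in \cite{DP,DPRZ}. The classical theory of large deviations from a hydrodynamic limit \cite{KOV} concerns conservative noise, has speed $\delta^{-d}$, and uses explicit invariant measures. We know of no earlier large deviation principle for a fully coupled system of the form \eqref{eq:system}, even for $d=1$ with contractive $b$ and additive noise.

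The proof avoids ergodic theorems for controlled equations. Its main tool is Lemma \ref{lem:stab}: any adapted process that solves the controlled system up to a small mean square error can be followed by an exact solution at small extra cost, uniformly in $\delta$. We may therefore cut off a nearly optimal solution on one cell, fill space--time with independent copies, and repair the seams. Averaging is then the law of large numbers for independent cells, and the controls need no regularity.

Several ingredients are borrowed. The control representation is that of \cite{Fo,BD}, used as a $\Gamma$-convergence problem as in \cite{Ma}. Blow-up at Lebesgue points and the removal of concentrations follow Fonseca and M\"uller \cite{FM92,FM99}. Feedback on low Fourier modes comes from asymptotic coupling \cite{Ha,GMR}, and stabilization around a point is used for a large deviation lower bound in \cite{BC}. Tiling arguments for deviations of volume order occur in first passage percolation \cite{BGS}.

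Section \ref{sec:setup} contains the notation and hypotheses, and Section \ref{sec:results} the results. Section \ref{sec:controlled} analyzes the controlled system. The large deviation principle is proved in Section \ref{sec:ldp}, and the other two theorems in Section \ref{sec:ident}. Section \ref{sec:remarks} discusses the limits of the method. The appendix proves a standard lemma on changes of measure.

\section{Set up: notation, spaces and hypotheses}\label{sec:setup}

The space variable is $z$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\T)$, and $\|\cdot\|_s$ for the norm of $H^s=H^s(\T)$. Matrices carry the Frobenius norm. Let $n=n_1+n_2$. For a vector or matrix $V$ with $n$ rows, $V_1$ denotes the first $n_1$ rows and $V_2$ the rest.

The letter $W$ denotes a cylindrical Wiener process on $L^2(\T;\R^n)$ for a filtration that satisfies the usual conditions and may be larger than its own. A \emph{field} is a progressively measurable process $F$ with
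\[
\tn F^2:=\E\iint|F|^2\,dz\,dt<\infty ,
\]
where $t$ runs over the time interval in use. Fields in a sequence may live on different probability spaces. For deterministic $F$ we write $F^\delta\rightharpoonup F$ if $\tn{F^\delta}$ is bounded and $\E(\iint(F^\delta-F)\cdot\phi)^2\to0$ for a dense set of deterministic $\phi\in L^2$, hence for all of them. Constants $C$ may depend on $T$ and on the data in the hypotheses, but not on $\delta$, which is always taken small.

\medskip
\noindent\textit{Hypothesis 1.} The probability measure $\rho$ on $\R^d$ is supported in the unit ball, and its Fourier transform $\hat\rho$ has no real zeros. Either $\rho$ has a density in $L^2$, or $d=1$ and $\rho$ is the Dirac mass at $0$. We let $R_\delta$ be convolution with $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$, and $Q_\delta=\delta^{d/2}R_\delta$.

\medskip
The Dirac case is space--time white noise. For a smooth example, convolve an even bump function with itself, multiply by a Gaussian and normalize. For $K>0$ put
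\[
\varkappa(K)=\sup_{\delta\le1/4}\ \delta^d\sum_{k\in2\pi\Z^d}\frac{|\hat\rho(\delta k)|^2}{K+\delta^2|k|^2}.
\]
In the first case $\varkappa(K)\le\|\rho\|_{L^2}^2/K$ by Parseval's identity. In the second $\varkappa(K)\le K^{-1}+K^{-1/2}$. So $\varkappa$ is finite and tends to $0$ at infinity.

\medskip
\noindent\textit{Hypothesis 2.} The maps $\Psi,f:\R^n\to\R^n$, $b:\R^n\to\R^{n_2}$ and $\sigma:\R^n\to\R^{n\times n}$ are Lipschitz with constant $\Lambda$. The matrix $\sigma$ is invertible, with $|\sigma|,|\sigma^{-1}|\le\Lambda$. For some $a>0$ and all $U,U'$,
\[
(\Psi(U)-\Psi(U'))\cdot(U-U')\ge a|U-U'|^2 .
\]

\noindent\textit{Hypothesis 3.} There are $K,\lambda,c_0,C>0$ such that, for all $U=(X,Y)\in\R^n$,
\[
\Psi(U)\cdot U-\frac{|b(U)+K\Psi_2(U)+\lambda Y|^2}{4\lambda K}\ge c_0|U|^2-C .
\]

\noindent\textit{Hypothesis 4.} As $\delta\to0$, $\gamma_\delta:=\sqrt\varepsilon/\delta\to\gamma\in[0,\infty)$. The initial data $U^\delta(0)$ are deterministic and bounded in $L^2(\T)$, and $X^\delta(0)\to X_0$ weakly in $L^2(\T)$.

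\medskip
The cases $\gamma>0$ and $\gamma=0$ correspond to Regimes 2 and 3 of \cite{HSS}. The choice $\varepsilon=0$, with noise only in the fast reaction, is allowed.

\begin{remark}\label{rem:examples}
Hypothesis 3 concerns large $|U|$ only, and it survives the addition of any bounded function to $b$. Here are two examples.

(a) Let $\Psi(U)=U$ and $b=-\mu Y+\tilde b(X,Y)$, where $|\tilde b|\le C(1+|X|)+\mu'|Y|$ and $\mu'<\mu$. With $K=\lambda=\mu/2$ the left side is $|U|^2-|\tilde b|^2/\mu^2$. The hypothesis holds after $X$ is replaced by a large multiple of itself.

(b) Let $\Psi$ be as in Hypothesis 2 and $b=-\lambda Y+o(|U|)$. The hypothesis holds for small $K$. This covers two species $u,v$ with arbitrary positive diffusivities that exchange mass at the rate $\delta^{-2}(v-u+k(u,v))$, where $k$ is any bounded Lipschitz function. Here $X=u+v$ and $Y=u-v$, and the exchange may be bistable.
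\end{remark}

The last hypothesis is used only in Theorem \ref{thm:avg}. In it, $[\psi]$ stands for $\psi(U)-\psi(U')$.

\medskip
\noindent\textit{Hypothesis 5.} There are $K,\lambda,c_0>0$ such that, for all $U,U'\in\R^n$,
\[
[\Psi]\cdot[U]-\frac{|[b]+K[\Psi_2]+\lambda[Y]|^2}{4\lambda K}-\frac{\varkappa(K)}2\,|[\sigma_2]|^2\ge c_0|[U]|^2 .
\]
In example (a) it holds, after rescaling $X$, if the Lipschitz constants in $Y$ satisfy $(L^Y_{\tilde b}/\mu)^2+\frac12\varkappa(\mu/2)(L^Y_{\sigma_2})^2<1$. This is the counterpart of the contractivity condition in \cite[Hypothesis 2]{HSS}.

Solutions are understood in the variational sense for the triple $L^2\subset H^{-1}\subset H^{-2}$. For small $\delta$, \eqref{eq:system} has a unique solution, which is a field with continuous paths in $H^{-1}$; see Section \ref{sec:energy}. By the \emph{bare system} we mean \eqref{eq:system} with $f=0$ and $\varepsilon=0$.

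We record two facts about the heat equation on $\T$. Let $\cK$ and $\cK_h$ be the inverses of $\partial_t-\Delta$ and $h^2(\partial_t-\Delta)+1$ with zero initial data. For $1<q<\infty$, the operators $\cK$, $\partial_t\cK$ and $\Delta\cK$ are bounded on $L^q((0,T)\times\T)$ \cite[Chapter IV]{LSU}. The operator $\cK_h$ is a contraction there, and $h^2\cK_h=\cK(1-\cK_h)$. Hence
\begin{equation}\label{eq:maxreg}
\cK,\quad\partial_t\cK,\quad\Delta\cK,\quad\cK_h,\quad h^2\Delta\cK_h,\quad R_h\qquad\text{are bounded on $L^q$, uniformly in $h$.}
\end{equation}
Moreover $\cK$ is compact on $L^2$. Approximating it by operators of finite rank gives
\begin{equation}\label{eq:compact}
F^\delta\rightharpoonup0\quad\Longrightarrow\quad\tn{\cK F^\delta}\to0 .
\end{equation}

\section{The cell problem and large deviations}\label{sec:results}

Put $\kappa=\delta^{d+2}$. Replace $\sqrt\kappa\,dW$ by $\sqrt\kappa\,dW+u\,dt$ in \eqref{eq:system}, and call $m=\sigma(U)u$ the \emph{force}. This gives the controlled system
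\begin{equation}\label{eq:controlled}
\left\{\begin{aligned}
dX&=\big[\Delta\Psi_1(U)+f_1(U)+\gamma_\delta R_\delta m_1\big]dt+\sqrt\kappa\,\gamma_\delta R_\delta[\sigma_1(U)dW],\\
\delta^2dY&=\big[\delta^2\Delta\Psi_2(U)+\delta^2f_2(U)+b(U)+R_\delta m_2\big]dt+\sqrt\kappa\,R_\delta[\sigma_2(U)dW].
\end{aligned}\right.
\end{equation}
A \emph{controlled solution} is a pair of fields $(U,m)$ that satisfies \eqref{eq:controlled} with $U(0)=U^\delta(0)$. Its \emph{cost} is $\E\iint c(U,m)$, where
\[
c(U,m)=\tfrac12|\sigma(U)^{-1}m|^2 .
\]
It is convenient to follow the diffusive term together with $X$. We set
\[
\Xi(U)=\Big(X,\int_0^{\,\cdot}\Psi_1(U(s))\,ds\Big)\in\cX:=C([0,T];H^{-2})^2,\qquad \Xi^\delta=\Xi(U^\delta).
\]
The link between probabilities and costs is the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:entropy}
(i) Let $A$ be an event determined by $W$, with $\PP(A)>0$. Under $\PP(\,\cdot\,|A)$, the process $U^\delta$ is a controlled solution, for a suitable Wiener process and force, with cost at most $-\kappa\log\PP(A)$.

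(ii) For every controlled solution and every Borel set $O\subset\cX$ with $\PP(\Xi(U)\in O)>0$,
\[
\kappa\log\PP(\Xi^\delta\in O)\ge-\frac{\E\iint c(U,m)+\kappa\log2}{\PP(\Xi(U)\in O)} .
\]
\end{lemma}

The bare controlled system has a scaling symmetry. Map the unit cell $\cC=(0,1)\times(0,1)^d$ onto a small cell by
\begin{equation}\label{eq:scaling}
(t,z)\mapsto(t_0+\ell^2t,\ z_0+\ell z),
\end{equation}
pull back $U$ and $m$, and normalize the pulled back white noise. Away from the boundary of the cell, the result solves the same equations with $h=\delta/\ell$ in place of $\delta$. The next definition describes what one sees in such a cell when $\delta\ll\ell\ll1$. It takes over the role of the viable pairs of \cite{DS,HSS}. We identify $\cC$ with $(0,1)\times\T$ up to a null set.

\begin{definition}\label{def:viable}
Let $\xi=(x,w,r)\in(\R^{n_1})^3$. A \emph{viable sequence} for $\xi$ consists of a sequence of positive numbers $h\to0$ and, for each $h$, a Wiener process $W$ and fields $U=(X,Y)$, $m$, $\zeta$, $p_2$, $\beta$, $g_2$ on $\cC$, with $|g_2|\le\Lambda$, such that the following hold.
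\begin{itemize}
\item[(V1)] The \emph{size} $\tn U+\tn m+\tn{\partial_t\zeta}+\tn{\Delta\zeta}$ is bounded. Derivatives are taken in the open set $\cC$.
\item[(V2)] In the sense of distributions on $(0,1)\times(h,1-h)^d$,
\[
h^2dY=\big[h^2\Delta p_2+\beta+R_hm_2\big]dt+h^{1+d/2}R_h[g_2\,dW],
\]
and $\tn{p_2-\Psi_2(U)}+\tn{\beta-b(U)}+\tn{g_2-\sigma_2(U)}\to0$.
\item[(V3)] $\tn\zeta+\tn{X-x-\Delta\zeta}+\tn{\Psi_1(U)-w-\partial_t\zeta}\to0$.
\item[(V4)] $\E\int_\cC(f_1(U)+\gamma m_1)\to r$.
\end{itemize}
The cost of the sequence is $\liminf\E\int_\cC c(U,m)$. We let $L(\xi)\in[0,\infty]$ be the infimum of the costs of all viable sequences for $\xi$.
\end{definition}

Condition (V2) is the controlled fast equation. Condition (V3) expresses the conservation law $\partial_tX=\Delta\Psi_1(U)$ through a potential $\zeta$, and it prescribes the weak limits $x$ and $w$. No initial or boundary values are imposed.

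\begin{proposition}\label{prop:L}
Under Hypotheses 1--4 the function $L$ is lower semicontinuous, the infimum defining it is attained when finite, and
\[
|w|^2+|r|^2\le C\big(1+|x|^2+L(x,w,r)\big).
\]
\end{proposition}

Call $(\varphi,J)\in\cX$ \emph{admissible} if $\varphi(0)=X_0$, $J(0)=0$, and the three distributions $\varphi$, $w=\partial_tJ$ and $r=\partial_t\varphi-\Delta w$ belong to $L^2((0,T)\times\T)$. Define
\[
I(\varphi,J)=\int_0^T\!\!\int_\T L(\varphi,w,r)\,dz\,dt
\]
for admissible pairs, and $I=\infty$ otherwise.

\begin{theorem}[Large deviation principle]\label{thm:ldp}
Assume Hypotheses 1--4. Then $I$ has compact level sets in $\cX$, and for every Borel set $O\subset\cX$,
\[
-\inf_{O^\circ}I\le\liminf_{\delta\to0}\delta^{d+2}\log\PP(\Xi^\delta\in O)\le\limsup_{\delta\to0}\delta^{d+2}\log\PP(\Xi^\delta\in O)\le-\inf_{\overline O}I .
\]
In particular $X^\delta$ satisfies the large deviation principle in $C([0,T];H^{-2})$, with speed $\delta^{-(d+2)}$ and good rate function $S(\varphi)=\inf_JI(\varphi,J)$, as in \eqref{eq:Sintro}.
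\end{theorem}

A weak topology is needed because $X^\delta$ oscillates in general. The theorem contains an averaging principle that requires no further assumption. The solutions of the differential inclusion
\begin{equation}\label{eq:inclusion}
\partial_t\varphi=\Delta w+r,\qquad L(\varphi,w,r)=0\ \text{ a.e.},\qquad\varphi(0)=X_0,
\end{equation}
with $\varphi,w,r\in L^2$, form the nonempty compact set $\{S=0\}$. The probability that $X^\delta$ lies outside a given neighborhood of this set is exponentially small in $\delta^{-(d+2)}$.

For the next result, freeze $x\in\R^{n_1}$ and let $Y^{x,N}$ solve, on the torus $\T_N$ of side $N$,
\[
dY=[\Delta\Psi_2(x,Y)+b(x,Y)]\,dt+\rho*[\sigma_2(x,Y)\,dW],\qquad Y(0)=0 .
\]

\begin{theorem}[The Hamiltonian]\label{thm:ham}
Assume Hypotheses 1--4, and suppose that $\Psi_1$ depends only on $X$. For all $x,q\in\R^{n_1}$ the pressure
\[
H(x,q)=\lim_{N\to\infty}\frac1{N^{d+2}}\log\E\exp\int_0^{N^2}\!\!\!\int_{\T_N}q\cdot\Big(f_1(x,Y^{x,N})\,dz\,dt+\gamma\sigma_1(x,Y^{x,N})\,W(dt,dz)\Big)
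\]
exists and is finite. We have $L(x,w,r)=\infty$ unless $w=\Psi_1(x)$, and
\[
L(x,\Psi_1(x),r)=\sup_q\,\{q\cdot r-H(x,q)\}.
\]
\end{theorem}

In this case \eqref{eq:inclusion} reads $\partial_t\varphi-\Delta\Psi_1(\varphi)\in\partial_qH(\varphi,0)$. The right side is a single point exactly when the pressure is differentiable at $q=0$, that is, when there is no first order transition.

Finally we allow cross-diffusion again. Let $U^{x,\delta}$ solve the bare system with constant initial datum $(x,0)$, and put
\[
\Phi_\delta(x)=\E\int_0^1\!\!\int_\T\Psi_1(U^{x,\delta}),\qquad F_\delta(x)=\E\int_0^1\!\!\int_\T f_1(U^{x,\delta}).
\]

\begin{theorem}[Averaging]\label{thm:avg}
Assume Hypotheses 1--5. The limits $\Phi=\lim_{\delta\to0}\Phi_\delta$ and $F=\lim_{\delta\to0}F_\delta$ exist and are Lipschitz, and $\Phi$ is strongly monotone. We have $L(x,w,r)=0$ if and only if $(w,r)=(\Phi(x),F(x))$. The equation
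\[
\partial_t\bar X=\Delta\Phi(\bar X)+F(\bar X),\qquad\bar X(0)=X_0,
\]
has a unique solution in $L^2((0,T)\times\T)$. For every $\eta>0$ there is $c_\eta>0$ such that, for small $\delta$,
\[
\PP\Big(\sup_{t\le T}\|X^\delta(t)-\bar X(t)\|_{-2}\ge\eta\Big)\le\exp\big(-c_\eta\delta^{-(d+2)}\big).
\]
\end{theorem}

\section{Analysis of the controlled system -- Proof of Proposition \ref{prop:L}}\label{sec:controlled}

Hypotheses 1--4 are in force from now on. We shall cut and paste solutions, so we need a class of processes that is closed under these operations. An \emph{approximate solution} with force $m$ is a field $U$, with deterministic $U(0)\in L^2$, that satisfies
\begin{equation}\label{eq:approx}
\left\{\begin{aligned}
dX&=\big[\Delta p_1+\alpha+\gamma_\delta R_\delta m_1\big]dt+\sqrt\kappa\,\gamma_\delta R_\delta[g_1dW],\\
\delta^2dY&=\big[\delta^2\Delta p_2+\delta\dv e+\beta+R_\delta m_2\big]dt+\sqrt\kappa\,\big(R_\delta[g_2dW]+B\,dW\big).
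\end{aligned}\right.
\end{equation}
Here $m,p,\alpha,\beta,e,g$ are fields with $|g|\le\Lambda$, and $B$ is a progressively measurable Hilbert--Schmidt operator between $L^2$ spaces. The \emph{defect}, assumed finite, is $\dfc=(\E\int_0^TD^2dt)^{1/2}$, where
\begin{multline}\label{eq:defect}
D^2=\|p-\Psi(U)\|^2+\|\alpha-f_1(U)\|^2+\|\beta-b(U)-\delta^2f_2(U)\|^2\\+\|g_2-\sigma_2(U)\|^2+\|e\|^2+\delta^d\|B\|_\HS^2 .
\end{multline}
A controlled solution is an approximate solution with defect zero.

\subsection{Step 1: The energy and a priori bounds}\label{sec:energy}

For $K>0$ let
\[
G_1=(1-\Delta)^{-1},\qquad G_2=(K-\delta^2\Delta)^{-1},\qquad\cE(Z)=\langle Z_1,G_1Z_1\rangle+\delta^2\langle Z_2,G_2Z_2\rangle .
\]
Then $\cE$ is the square of an equivalent Hilbert norm on $H^{-1}$, and $\|G_1Z_1\|^2\le\cE(Z)$. Applying adjoints to the Fourier basis, we find for any matrix function $g$ that
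\begin{equation}\label{eq:HS}
\delta^d\|G_2^{1/2}R_\delta[g\,\cdot\,]\|_\HS^2\le\varkappa(K)\|g\|^2,\qquad
\kappa\|G_1^{1/2}R_\delta[g\,\cdot\,]\|_\HS^2\le\delta^2\varkappa(1)\|g\|^2 .
\end{equation}
Suppose that a field $Z$ satisfies
\begin{align*}
dZ_1&=[\Delta P_1+A_1]dt+\sqrt\kappa\,\gamma_\delta R_\delta[\Gamma_1dW],\\
\delta^2dZ_2&=[\delta^2\Delta P_2+\delta\dv e+A_2]dt+\sqrt\kappa\,(R_\delta[\Gamma_2dW]+B\,dW),
\end{align*}
with $|\Gamma_1|\le2\Lambda$. We have $\Delta G_1=G_1-1$, $\delta^2\Delta G_2=KG_2-1$ and $\|\delta\nabla G_2Z_2\|\le K^{-1/2}\|Z_2\|$. It\^o's formula for the squared norm \cite[Theorem 4.2.5]{LR} and \eqref{eq:HS} therefore give
\begin{equation}\label{eq:ito}
\begin{aligned}
\frac d{dt}\E\,\cE(Z)\le\E\Big[&-2\langle Z,P\rangle+2\langle G_1Z_1,P_1+A_1\rangle+2\langle G_2Z_2,KP_2+A_2\rangle\\
&+C\|Z\|\|e\|+\big(\varkappa(K)^{1/2}\|\Gamma_2\|+C\delta^{d/2}\|B\|_\HS\big)^2+C\delta^2\Big].
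\end{aligned}
\end{equation}

The same identities give well-posedness. Take $K$ large and $\delta$ small. For the difference $Z$ of two states, the diffusion contributes at most $-2a\|Z\|^2$, the noise at most $\frac a2\|Z\|^2$ by \eqref{eq:HS}, and the other terms at most $\frac a2\|Z\|^2+C_\delta\cE(Z)$. Thus \eqref{eq:system} is monotone and coercive, and its drift is Lipschitz from $L^2$ to $H^{-2}$. By \cite[Theorem 4.2.4]{LR} it has a unique strong solution. This remains true if a given field and a bounded linear operator on $L^2$ are added to the drift.

Define
\[
\cN(U)=\Big(\int_0^T\|U\|^2dt\Big)^{1/2}+\sup_t\|X(t)\|_{-1}+\sup_{s\ne t}\frac{\|X(t)-X(s)\|_{-2}}{|t-s|^{1/4}} .
\]
By the Arzel\`a--Ascoli theorem, $\Xi$ maps each set $\{\cN\le s\}$ into a compact subset of $\cX$.

\begin{lemma}\label{lem:apriori}
Every approximate solution satisfies
\begin{equation}\label{eq:apriori}
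\tn U^2\le C\big(1+\|U(0)\|^2+\tn m^2+\dfc^2\big).
\end{equation}
Every controlled solution satisfies $\E\,\cN(U)\le C(1+\tn m)$. For the uncontrolled solution and all $s>0$,
\begin{equation}\label{eq:tail}
\kappa\log\PP(\cN(U^\delta)>s)\le C-s^2/C .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:ito} to $Z=U$, with the $K$ of Hypothesis 3. For any $V\in L^2$,
\begin{equation}\label{eq:square}
2\langle G_2Y,V-\lambda Y\rangle\le2K^{-1/2}\|G_2^{1/2}Y\|\|V\|-2\lambda\|G_2^{1/2}Y\|^2\le\frac{\|V\|^2}{2\lambda K}.
\end{equation}
Take $V=b(U)+K\Psi_2(U)+\lambda Y$. Hypothesis 3 gives
\[
-2\langle U,\Psi(U)\rangle+2\langle G_2Y,K\Psi_2(U)+b(U)\rangle\le-2c_0\|U\|^2+C .
\]
The remaining terms of \eqref{eq:ito} are at most
\[
C\cE^{1/2}(1+\|U\|+\|m\|+D)+C\|U\|(1+\delta^2\|U\|+\|m\|+D)+C(1+D^2).
\]
For small $\delta$ we obtain $\frac d{dt}\E\,\cE+c_0\E\|U\|^2\le C\,\E(1+\cE+\|m\|^2+D^2)$. Gronwall's lemma gives \eqref{eq:apriori}.

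For a controlled solution, the drift of $X$ has norm at most $C(1+\|U\|+\|m\|)$ in $H^{-2}$. By \eqref{eq:HS}, its martingale part has an integrand with bounded Hilbert--Schmidt norm into $H^{-1}$. The Cauchy--Schwarz inequality and Kolmogorov's criterion bound the H\"older seminorm. It\^o's formula for $\|X\|_{-1}^2$ and the Burkholder--Davis--Gundy inequality give $\E\sup_t\|X\|_{-1}^2\le C(1+\tn U^2+\tn m^2)$. This proves the second claim.

Finally, condition on $A=\{\cN(U^\delta)>s\}$ if it has positive probability. Lemma \ref{lem:entropy}(i) and the second claim give $s\le C(1+(-\kappa\log\PP(A))^{1/2})$, which implies \eqref{eq:tail}.
\end{proof}

\subsection{Step 2: Stabilization}

The fast reaction may amplify errors at the rate $\delta^{-2}$. Diffusion prevents this at high frequencies. At the remaining frequencies we use the control.

\begin{lemma}\label{lem:stab}
Let $\tilde U$ be an approximate solution with force $m$ and defect $\dfc$. On the same stochastic basis there is a controlled solution $(U,m+v)$ such that $Z=U-\tilde U$ satisfies
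\[
\tn Z^2+\tn v^2\le C\big(\dfc^2+\delta^2+\|Z_1(0)\|_{-1}^2+\delta^2\|Z_2(0)\|^2\big).
\]
The constant does not depend on $\tilde U$ or $m$.
\end{lemma}

\begin{proof}
Choose $K$ so that $2\varkappa(K)\Lambda^2\le a/4$, and put
\[
M=2(K+2)^2\Lambda^2/a,\qquad k_*=(8M/a)^{1/4}.
\]
Let $\Pi$ be the projection on the Fourier modes with $|\delta k|\le k_*$. Let $U$ solve \eqref{eq:controlled} with force $m+v$, where
\[
v_1=0,\qquad v_2=-MR_\delta^{-1}\Pi G_2(Y-\tilde Y).
\]
Since $|\hat\rho|$ is bounded below on the ball of radius $k_*$, we have $\|v\|\le C\|Z\|$.

Apply \eqref{eq:ito} to $Z$. The force $m$ cancels, and $P=\Psi(U)-p$ differs from $\Psi(U)-\Psi(\tilde U)$ by at most $D$ in norm. Hence
\begin{align*}
-2\langle Z,P\rangle&\le-2a\|Z\|^2+2\|Z\|D,\\
2\langle G_1Z_1,P_1+A_1\rangle&\le C\cE(Z)^{1/2}(\|Z\|+D),\\
2\langle G_2Z_2,KP_2+A_2\rangle&\le2(K+2)\Lambda\|G_2Z_2\|\|Z\|-2M\|\Pi G_2Z_2\|^2+C\|Z\|D\\
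&\le\tfrac a4\|Z\|^2+2M\|(1-\Pi)G_2Z_2\|^2+C\|Z\|D\\
&\le\tfrac a2\|Z\|^2+C\|Z\|D .
\end{align*}
The last step uses $\|(1-\Pi)G_2Z_2\|\le k_*^{-2}\|Z\|$. The second line of \eqref{eq:ito} is at most $\frac a4\|Z\|^2+C(\|Z\|D+D^2+\delta^2)$. Adding these bounds and using Young's inequality,
\[
\frac d{dt}\E\,\cE(Z)+a\E\|Z\|^2\le C\,\E\big(\cE(Z)+D^2+\delta^2\big).
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Step 3: Regular viable sequences}

The cost $c(U,m)$ is not stable under small changes of $U$ if $|m|^2$ concentrates on small sets. We now remove such concentrations. Convergence in measure and uniform integrability refer to $\PP\otimes dt\otimes dz$.

Call a viable sequence \emph{regular} if its cost is a limit, the squares of all its fields and of $\partial_t\zeta$ and $\Delta\zeta$ are uniformly integrable, and it is periodic in the following sense: $\zeta$ lies in the range of $\cK$, $X=x+\Delta\zeta$, $Y(0)=0$, and the equation in (V2) holds on all of $[0,1]\times\T$. Its terms are then approximate solutions of the bare system on $[0,1]$, with $\delta=h$, initial datum $(x,0)$, $p_1=w+\partial_t\zeta$, and defects tending to zero.

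\begin{lemma}\label{lem:regular}
If $\xi$ has a viable sequence of cost $s$, then it has a regular viable sequence of cost at most $s$. The upper limit of the sizes of this sequence, and also $|w|+|r|$, are at most $C(1+|x|^2+s)^{1/2}$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the cost converges to $s$. Put
\[
F=(F^\zeta,F^p,F^\beta,m)=(\partial_t\zeta-\Delta\zeta,\ p_2-Y,\ \beta+Y,\ m).
\]
Then $\tn F$ is bounded, and the equation in (V2) reads
\[
h^2dY=\big[h^2\Delta Y-Y+h^2\Delta F^p+F^\beta+R_hm_2\big]dt+h^{1+d/2}R_h[g_2dW].
\]

\emph{Truncation.} Along a further subsequence, $\tau_i=\lim\tn{F1_{|F|\le i}}^2$ exists for each integer $i$. Let $\tau=\sup_i\tau_i$, and let $N_h\to\infty$ so slowly that $\tn{F1_{|F|\le N_h}}^2\to\tau$. Put $\dot F=F1_{|F|\le N_h}$ and $\ddot F=F-\dot F$; in this proof dots are labels, not derivatives. Since $\tn{\dot F1_{|F|>i}}^2\to\tau-\tau_i$, the functions $|\dot F|^2$ are uniformly integrable. Also $\E\int|\ddot F|^{3/2}\le N_h^{-1/2}\tn F^2\to0$.

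\emph{The new fields.} On $[0,1]\times\T$ let $\Gamma$ solve
\[
h^2d\Gamma=[h^2\Delta\Gamma-\Gamma]dt+h^{1+d/2}R_h[g_2dW],\qquad\Gamma(0)=0 .
\]
Define
\begin{align*}
\dot\zeta&=\cK\dot F^\zeta,&\dot Y&=h^2\Delta\cK_h\dot F^p+\cK_h(\dot F^\beta+R_h\dot m_2)+\Gamma,\\
\ddot\zeta&=\cK\ddot F^\zeta,&\ddot Y&=h^2\Delta\cK_h\ddot F^p+\cK_h(\ddot F^\beta+R_h\ddot m_2),
\end{align*}
and $\dot U=(x+\Delta\dot\zeta,\dot Y)$, $\dot p_2=\dot Y+\dot F^p$, $\dot\beta=\dot F^\beta-\dot Y$. All these operations preserve adaptedness. The fields with one dot, together with $g_2$, satisfy the equation in (V2) on the torus.

Their squares are uniformly integrable. Indeed, $|g_2|\le\Lambda$, so the Burkholder--Davis--Gundy inequality for the stochastic convolution gives $\E|\Gamma(t,z)|^4\le C\varkappa(1)^2$. For the other terms, write $\dot F$ as the sum of a bounded field and a field that is uniformly small in $\tn\cdot$, and apply \eqref{eq:maxreg} with $q=4$ and $q=2$. This also covers $\partial_t\dot\zeta$ and $\Delta\dot\zeta$.

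\emph{Comparison with the old fields.} By \eqref{eq:maxreg} with $q=3/2$, the fields $\ddot Y,\ddot\zeta,\partial_t\ddot\zeta,\Delta\ddot\zeta$ tend to $0$ in measure. The field $V=Y-\dot Y-\ddot Y$ is bounded in $\tn\cdot$. Almost surely it solves $h^2(\partial_t-\Delta)V+V=0$ on $(0,1)\times(h,1-h)^d$, so it is smooth there. For $\chi\in C_c^\infty(\cC)$ and small $h$, testing with $\chi^2V$ gives $\tn{\chi V}\le C_\chi h\tn V$. Hence $\dot Y-Y\to0$ in measure.

By (V1) and (V3), $F^\zeta\rightharpoonup0$. So $\tn{\dot\zeta+\ddot\zeta}\to0$ by \eqref{eq:compact}. The function $\zeta-\dot\zeta-\ddot\zeta$ solves the heat equation in $\cC$ and tends to $0$ in $\tn\cdot$. By interior estimates its derivatives tend to $0$ in mean square on compact subsets of $\cC$.

Thus each field with one dot differs from the original by a term that tends to $0$ in measure, and the same holds for $\partial_t\dot\zeta$ and $\Delta\dot\zeta$. By uniform integrability, the new sequence satisfies (V1)--(V4). For the same reason $\tn{(\sigma(\dot U)^{-1}-\sigma(U)^{-1})\dot m}\to0$. Since $c(U,\dot m)\le c(U,m)$, a subsequence is regular with cost at most $s$.

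Finally, \eqref{eq:apriori} for the bare system gives $\limsup\tn{\dot U}^2\le C(1+|x|^2+s)$. The bounds on $w$ and $r$ follow from $\Psi_1(\dot U)\rightharpoonup w$ and (V4). The bounds on $\partial_t\dot\zeta$ and $\Delta\dot\zeta$ then follow from (V3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
The growth bound is contained in Lemma \ref{lem:regular}. Let $\xi^i\to\xi$ and $L(\xi^i)\to s<\infty$. For each $i$, take a regular viable sequence for $\xi^i$ of cost below $L(\xi^i)+1/i$. Select a term of it whose cost is below this number, and for which $h$ and all errors in (V2)--(V4) are below $1/i$. By Lemma \ref{lem:regular} we can keep the sizes of the selected terms bounded. They form a viable sequence for $\xi$ of cost at most $s$. This proves lower semicontinuity, and the choice $\xi^i=\xi$ proves attainment.
\end{proof}

\subsection{Step 4: Blocks}

An \emph{$\eta$-block} for $\xi=(x,w,r)$ is an approximate solution of the bare system on $[0,1]$, for some value $h$ of the parameter $\delta$, with $\alpha=0$, $g_1=0$ and the following properties.
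\begin{itemize}
\item $X=x+\Delta\zeta$ and $p_1=w+\partial_t\zeta$ for a field $\zeta$.
\item The fields $\zeta,Y,m,p_2,\beta,e,g_2$ and the kernel of $B$ vanish for $t$ in a fixed neighborhood of $\{0,1\}$, and whenever a space variable is within $2h$ of the boundary of $(0,1)^d$.
\item The defect is at most $\eta$, and $|\E\int_\cC(f_1(U)+\gamma m_1)-r|\le\eta$.
\end{itemize}
In the last condition, $f_1$ and $\gamma$ are those of the original system.

We shall need a modulus of continuity for the cost that does not depend on $\xi$. For $N\ge1$ put
\[
c_N(U,m)=c(U,m)1_{|m|\le N}+\tfrac12\Lambda^2|m|^21_{|m|>N}.
\]
This function is nondecreasing along rays in $m$, and
\begin{equation}\label{eq:cN}
c\le c_N\le\Lambda^4c,\qquad|c_N(U,m)-c_N(U',m)|\le CN^2|U-U'| .
\end{equation}
Define
\[
L_N(\xi)=\lim_{\eta\downarrow0}\ \inf\Big\{\E\int_\cC c_N(U,m):\ \eta\text{-blocks for }\xi\Big\}.
\]

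\begin{lemma}\label{lem:blocks}
Each $L_N$ is lower semicontinuous, $L_N\le\Lambda^4L$, and $\limsup_{N\to\infty}L_N\le L$.
\end{lemma}

\begin{proof}
Changing the constants $x,w$ turns an $\eta$-block for $\xi'$ into an $(\eta+C|\xi-\xi'|)$-block for $\xi$. By \eqref{eq:cN} this changes $\E\int c_N$ by at most $CN^2|\xi-\xi'|$. Lower semicontinuity follows.

Let $L(\xi)<\infty$, and take a regular viable sequence of cost $L(\xi)$. For $\chi\in C_c^\infty(\cC)$ with $0\le\chi\le1$, set
\begin{gather*}
(\tilde\zeta,\tilde Y,\tilde m,\tilde p_2,\tilde g_2)=\chi\,(\zeta,Y,m,p_2,g_2),\qquad\tilde U=(x+\Delta\tilde\zeta,\tilde Y),\qquad e=-2h\,p_2\otimes\nabla\chi,\\
\tilde\beta=\chi\beta+h^2(Y\partial_t\chi+p_2\Delta\chi)+\chi R_hm_2-R_h(\chi m_2),\qquad B=\chi R_h[g_2\,\cdot\,]-R_h[\chi g_2\,\cdot\,].
\end{gather*}
We have $\chi\Delta p_2=\Delta(\chi p_2)-2\dv(p_2\otimes\nabla\chi)+p_2\Delta\chi$. So these fields satisfy \eqref{eq:approx} for the bare system, with $\tilde p_1=w+\partial_t\tilde\zeta$. The support condition holds for small $h$.

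The commutator of $\chi$ and $R_h$ has norm at most $C_\chi h$ on $L^2$. In the Dirac case $B=0$. Otherwise $B$ has the kernel $(\chi(t,z)-\chi(t,z'))\rho_h(z-z')g_2(t,z')$, so that $h^d\|B\|_\HS^2\le C_\chi h^2$. Also $\tn e\le C_\chi h$ and $\tn{\nabla\zeta}^2\le\tn\zeta\,\tn{\Delta\zeta}\to0$.

It follows that each of $\partial_t\tilde\zeta,\Delta\tilde\zeta,\tilde Y,\tilde m,\tilde p_2,\tilde\beta,\tilde g_2$ equals $\chi$ times the original field, up to an error that tends to $0$ in $\tn\cdot$. By uniform integrability, multiplication by $\chi$ changes these fields arbitrarily little, uniformly in $h$, if $\{\chi\ne1\}$ has small measure. Choosing first $\chi$ and then $h$, we obtain $\eta$-blocks with $\tn{\tilde U-U}\le\eta$ for any $\eta>0$. Since $c_N(\tilde U,\chi m)\le c_N(U,m)+CN^2|\tilde U-U|$,
\[
L_N(\xi)\le\limsup_{h\to0}\E\int_\cC c_N(U,m).
\]
The right side is at most $\Lambda^4L(\xi)$. It is also at most $L(\xi)+\frac12\Lambda^2\sup_h\tn{m1_{|m|>N}}^2$, and the last term vanishes as $N\to\infty$.
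\end{proof}

\section{The large deviation principle -- Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

Fix $(\varphi,J)\in\cX$, and let $O_\eta$ be the open ball of radius $\eta$ around it. We prove matching bounds for these balls and then use exponential tightness.

\subsection{Upper bound}

We show that
\begin{equation}\label{eq:upper}
-I_0:=\lim_{\eta\downarrow0}\limsup_{\delta\to0}\kappa\log\PP(\Xi^\delta\in O_\eta)\le-I(\varphi,J).
\end{equation}
Assume $I_0<\infty$. There are a sequence $\delta\to0$ and radii $\eta_\delta\to0$ such that the events $A_\delta=\{\Xi^\delta\in O_{\eta_\delta}\}$ satisfy $\limsup(-\kappa\log\PP(A_\delta))\le I_0$. Condition on $A_\delta$. Lemma \ref{lem:entropy}(i) gives controlled solutions $(U,m)$ with
\[
\limsup\E\iint c(U,m)\le I_0,\qquad\Xi(U)\in O_{\eta_\delta}\ \text{ almost surely}.
\]
By Lemma \ref{lem:apriori}, $\tn U$ and $\tn m$ are bounded.

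\emph{The macroscopic limit.} Put $w^\delta=\Psi_1(U)$ and $r^\delta=f_1(U)+\gamma_\delta R_\delta m_1$. Then
\[
dX=[\Delta w^\delta+r^\delta]dt+d\mathcal M,
\]
where $\mathcal M$ is a martingale with $\E\|\mathcal M(T)\|_{-1}^2\le C\delta^2$, by \eqref{eq:HS}. Let $w=\partial_tJ$ and $r=\partial_t\varphi-\Delta w$. Against a test function in $C_c^\infty((0,T)\times\T)$, the distributions $X-\varphi$ and $w^\delta-w$ are $O(\eta_\delta)$ almost surely. By the equation, the pairing of $r^\delta-r$ then tends to $0$ in mean square. Since $\E X$, $\E w^\delta$ and $\E r^\delta$ are bounded in $L^2$, the pair $(\varphi,J)$ is admissible and
\begin{equation}\label{eq:weak}
X\rightharpoonup\varphi,\qquad w^\delta\rightharpoonup w,\qquad r^\delta\rightharpoonup r,\qquad f_1(U)+\gamma m_1\rightharpoonup r .
\end{equation}
The last limit uses that $R_\delta^*$ tends strongly to the identity.

\emph{The potential.} Define $\zeta=\cK\big((w^\delta-w)-(X-\varphi)\big)$. By the definition of $\cK$,
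\begin{equation}\label{eq:theta}
\theta:=X-\varphi-\Delta\zeta=w^\delta-w-\partial_t\zeta .
\end{equation}
Differentiating the first expression and inserting the second gives $d\theta=[\Delta\theta+r^\delta-r]dt+d\mathcal M$. Therefore
\[
\theta(t)=e^{t\Delta}(X^\delta(0)-X_0)+\cK(r^\delta-r)(t)+\int_0^te^{(t-s)\Delta}d\mathcal M(s).
\]
In the norm $\tn\cdot$, the first term is at most $C\|X^\delta(0)-X_0\|_{-1}\to0$, and the third is at most $C\delta$. By \eqref{eq:compact} and \eqref{eq:weak}, we conclude that $\tn\zeta+\tn\theta\to0$.

\emph{Blow-up.} Consider the measures on $[0,T]\times\T$ given by
\[
\mu_\delta=\E\,c(U,m)\,dz\,dt,\qquad\nu_\delta=\E\big(|U|^2+|m|^2+|\partial_t\zeta|^2+|\Delta\zeta|^2\big)dz\,dt .
\]
Their masses are bounded. Along a subsequence they converge weakly to measures $\mu$ and $\nu$, and $\mu$ has mass at most $I_0$. Let $\mu'$ and $\nu'$ be the densities of their absolutely continuous parts, and write $\xi=(\varphi,w,r)$.

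Let $\cC_\ell$ be the closure of the image of $\cC$ under \eqref{eq:scaling}. Lebesgue measure is doubling for the parabolic metric, so the differentiation theorem applies to these cells. For almost every $(t_0,z_0)$, with $\xi_0=\xi(t_0,z_0)$, we have as $\ell\to0$
\[
\frac{\mu(\cC_\ell)}{|\cC_\ell|}\to\mu'(t_0,z_0),\qquad\frac{\nu(\cC_\ell)}{|\cC_\ell|}\to\nu'(t_0,z_0)<\infty,\qquad\frac1{|\cC_\ell|}\int_{\cC_\ell}|\xi-\xi_0|^2\to0 .
\]
Fix such a point and a sequence $\ell\to0$. Since $\cC_\ell$ is closed, for each $\ell$ we can choose $\delta\le\ell^2$ in our subsequence so that each of the numbers
\[
(\mu_\delta-\mu)(\cC_\ell),\quad(\nu_\delta-\nu)(\cC_\ell),\quad\ell^{-4}\tn\zeta^2+\tn\theta^2,\quad\Big|\E\int_{\cC_\ell}(f_1(U)+\gamma m_1-r)\Big|
\]
is at most $\ell|\cC_\ell|$. Pull back $U$, $m$, $\ell^{-2}\zeta$ and the noise to $\cC$. Set $h=\delta/\ell$ and
\[
p_2=\Psi_2(U),\qquad\beta=b(U)+\delta^2f_2(U),\qquad g_2=\sigma_2(U).
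\]
This is a viable sequence for $\xi_0$. Indeed, (V1) follows from the bound on $\nu_\delta$. Condition (V2) follows from scaling, because $R_h$ has range at most $h$. Condition (V3) follows from \eqref{eq:theta} and the third bound, and (V4) from the fourth. Its cost is at most $\mu'(t_0,z_0)$.

Hence $L(\xi)\le\mu'$ almost everywhere. Integration gives $I(\varphi,J)\le I_0$, which is \eqref{eq:upper}.

\subsection{Lower bound}\label{sec:lower}

Let $I(\varphi,J)<\infty$ and $\xi=(\varphi,w,r)$. We construct controlled solutions $(U,m^\delta)$ such that
\begin{equation}\label{eq:recovery}
\Xi(U)\to(\varphi,J)\ \text{ in probability},\qquad\limsup_{\delta\to0}\E\iint c(U,m^\delta)\le I(\varphi,J).
\end{equation}
By Lemma \ref{lem:entropy}(ii), this gives for every neighborhood $O$ of $(\varphi,J)$
\begin{equation}\label{eq:lower}
\liminf_{\delta\to0}\kappa\log\PP(\Xi^\delta\in O)\ge-I(\varphi,J).
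\end{equation}
Fix $N\ge1$ and $\eta\in(0,1)$. We shall let $\delta\to0$, then $\eta\to0$, and then $N\to\infty$. Constants $C$ do not depend on these parameters or on the blocks chosen below.

\emph{A step function.} By Lemma \ref{lem:blocks}, $(\xi,L_N(\xi))\in L^2\times L^1$. Partition $[0,T]\times\T$ into congruent boxes. On each box, replace this pair by its value at a uniformly chosen point of the box. The expected error in $L^2\times L^1$ tends to zero with the mesh. So there is a step function $\bar\xi=(\bar x,\bar w,\bar r)$ with
\[
\tn{\xi-\bar\xi}\le\eta,\qquad\iint L_N(\bar\xi)\le\iint L_N(\xi)+\eta .
\]
For each of the finitely many boxes, choose an $\eta$-block for its value of $\bar\xi$ with $\E\int_\cC c_N\le L_N(\bar\xi)+\eta$.

\emph{Tiling.} Suppose that the block of a box has parameter $h$. Fill the box with a grid of cells of side $\ell=\delta/h$ and duration $\ell^2$. The uncovered part has measure tending to $0$ as $\delta\to0$. On each cell place an independent copy of the block, including its white noise, transported by \eqref{eq:scaling}. In doing so multiply $\zeta$ by $\ell^2$ and the kernel of $B$ by $\ell^{-d}$. On the uncovered part take an independent white noise, and set $\zeta,Y,m,p_2,\beta,e,g_2,B$ equal to zero.

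The noises combine into a cylindrical Wiener process on $\T$, for the filtration generated by the transported filtrations and the extra noise. Call the resulting fast field $\bar Y$, and put $\bar U=(\bar x+\Delta\zeta,\bar Y)$. By the support condition, no term of the equation crosses the boundary of a cell. Thus $\bar Y$ satisfies the second equation of \eqref{eq:approx} on $[0,T]\times\T$, with $\bar Y(0)=0$.

Each cell contributes to the cost, and to each term of the squared defect, its volume times the corresponding quantity of the block. On the uncovered part the integrands are bounded. Since $\tn\zeta=O(\delta^2)$ and $\tn{\bar U}+\tn m=O(1)$ for fixed blocks, we obtain
\begin{gather}
\begin{aligned}\limsup_{\delta\to0}\Big(&\tn\zeta^2+\tn{\bar w+\partial_t\zeta-\Psi_1(\bar U)}^2+\tn{p_2-\Psi_2(\bar U)}^2+\tn{\beta-b(\bar U)}^2\\
&+\tn{g_2-\sigma_2(\bar U)}^2+\tn e^2+\delta^d\,\E\int_0^T\|B\|_\HS^2\,dt\Big)\le T\eta^2,\end{aligned}\label{eq:tiledefect}\\
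\E\iint c_N(\bar U,m)\le\iint L_N(\xi)+C\eta .\label{eq:tilecost}
\end{gather}
Let $r'$ be the step function that equals, on each box, the mean $\E\int_\cC(f_1(U)+\gamma m_1)$ of its block. Then $|r'-\bar r|\le\eta$, and
\begin{equation}\label{eq:lln}
f_1(\bar U)+\gamma_\delta R_\delta m_1\rightharpoonup r' .
\end{equation}
To see this, test the difference against a smooth function. With an error vanishing in mean square, we may replace $\gamma_\delta R_\delta$ by $\gamma$, discard the uncovered part, and make the test function constant on each cell. What remains is a sum of independent centered variables. Its variance is bounded by a constant times the sum of the squared volumes of the cells, which tends to $0$.

\emph{An approximate solution.} Define
\[
\theta=\cK\big(f_1(\bar U)+\gamma_\delta R_\delta m_1-r\big),\qquad\tilde U=(\varphi+\Delta\zeta+\theta,\ \bar Y),\qquad p_1=w+\partial_t\zeta+\theta .
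\]
By \eqref{eq:lln} and \eqref{eq:compact}, $\limsup\tn\theta\le C\eta$. Hence $\limsup\tn{\tilde U-\bar U}\le C\eta$. From $\partial_t\varphi=\Delta w+r$ we get
\[
\partial_t\tilde X=\Delta p_1+f_1(\bar U)+\gamma_\delta R_\delta m_1,\qquad\tilde X(0)=X_0 .
\]
So $\tilde U$ is an approximate solution of the full system, with force $m$, $\alpha=f_1(\bar U)$ and $g_1=0$. By \eqref{eq:tiledefect} and the Lipschitz bounds, $\limsup\dfc\le C\eta$.

\emph{An exact solution.} Lemma \ref{lem:stab} and Hypothesis 4 give a controlled solution $(U,m+v)$ with
\begin{equation}\label{eq:close}
\limsup_{\delta\to0}\Big(\tn v+\tn{U-\bar U}+\tn\zeta+\tn{X-\varphi-\Delta\zeta}+\tn{\Psi_1(U)-w-\partial_t\zeta}\Big)\le C\eta .
\end{equation}
By the triangle inequality, \eqref{eq:cN} and \eqref{eq:tilecost},
\[
\limsup_{\delta\to0}\Big(\E\iint c(U,m+v)\Big)^{1/2}\le\Big(\iint L_N(\xi)+CN^2\eta\Big)^{1/2}+C\eta .
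\]
Lemma \ref{lem:blocks} and the reverse Fatou lemma give $\limsup_N\iint L_N(\xi)\le I(\varphi,J)$.

A diagonal choice of $N$ and $\eta$ as functions of $\delta$ now yields controlled solutions that satisfy the cost bound in \eqref{eq:recovery}, and for which the bracket in \eqref{eq:close} tends to $0$. In particular, $X\to\varphi$ and $\Psi_1(U)\to w$ in probability against every test function in $C_c^\infty((0,T)\times\T)$. The costs are bounded, so the laws of $\Xi(U)$ are tight by Lemma \ref{lem:apriori}. Their only possible limit is the point mass at $(\varphi,J)$. This proves \eqref{eq:recovery}.

\subsection{Compactness of level sets and conclusion}

By \eqref{eq:upper} and \eqref{eq:lower}, the upper and lower exponential rates of $\PP(\Xi^\delta\in O_\eta)$ both tend to $-I(\varphi,J)$ as $\eta\downarrow0$. This implies that $I$ is lower semicontinuous and that the weak large deviation principle holds \cite[Theorem 4.1.11]{DZ}. By \eqref{eq:tail} the family $\Xi^\delta$ is exponentially tight. Hence the full principle holds and $I$ has compact level sets \cite[Lemma 1.2.18]{DZ}. The statement for $X^\delta$ follows by the contraction principle. \qed

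\section{Identification of the Lagrangian -- Proofs of Theorems \ref{thm:ham} and \ref{thm:avg}}\label{sec:ident}

\subsection{The case without cross-diffusion}

Suppose $\Psi_1=\Psi_1(X)$, and take a regular viable sequence for $(x,w,r)$. Recall that $X-x=\Delta\zeta$, where $\zeta$ is periodic and $\zeta(0)=0$. Monotonicity and (V3) give
\begin{align*}
a\tn{X-x}^2&\le\E\int_\cC(\Psi_1(X)-\Psi_1(x))\cdot\Delta\zeta=\E\int_\cC\partial_t\zeta\cdot\Delta\zeta+o(1)\\
&=-\tfrac12\E\|\nabla\zeta(1)\|^2+o(1).
\end{align*}
Thus $\tn{X-x}\to0$, and therefore $w=\Psi_1(x)$. Replacing $X$ by $x$ and $\zeta$ by $0$ leaves the sequence viable. By uniform integrability it does not change the cost.

So $L(x,w,r)=\infty$ for $w\ne\Psi_1(x)$, and $L^x(r):=L(x,\Psi_1(x),r)$ is the least cost of a viable sequence with $X\equiv x$ and $\zeta\equiv0$. In particular $L^x$ depends only on the coefficients frozen at $x$. It is lower semicontinuous by Proposition \ref{prop:L}.

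Fix $x$, and consider the auxiliary system \eqref{eq:system} with coefficients
\[
(X,\Psi_2(x,Y)),\qquad(f_1(x,Y),0),\qquad b(x,Y),\qquad\sigma(x,Y)
\]
in place of $\Psi,f,b,\sigma$. Take $\gamma_\delta=\gamma$, $T=1$ and zero initial data. It satisfies Hypotheses 1--4. By the argument just given, its Lagrangian at $(x',w,r)$ equals $L^x(r)$ if $w=x'$, and is infinite otherwise.

A spatially constant path $\varphi(t)=\int_0^tr(s)\,ds$, with $w=\varphi$, therefore has action $\int_0^1L^x(r(s))\,ds$. Let $r$ alternate faster and faster between two values, in fixed proportions. Lower semicontinuity of the action shows that $L^x$ is convex.

Let $V^\delta=\int_\T X^\delta(1,z)\,dz$ in the auxiliary system. By Theorem \ref{thm:ldp}, the contraction principle and Jensen's inequality, $V^\delta$ satisfies the large deviation principle with good rate function $L^x$. The bound \eqref{eq:tail} verifies the moment condition of Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. Hence
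\[
\lim_{\delta\to0}\kappa\log\E\exp(q\cdot V^\delta/\kappa)=\sup_r\{q\cdot r-L^x(r)\}<\infty .
\]
Integrate the slow equation over $[0,1]\times\T$ and pass to the variables $(t/\delta^2,z/\delta)$. Then $q\cdot V^\delta/\kappa$ becomes the exponent in the definition of $H(x,q)$, with $N=1/\delta$. So $H(x,\cdot)$ is the Legendre transform of $L^x$. Since $L^x$ is convex, lower semicontinuous and not identically infinite, convex duality proves Theorem \ref{thm:ham}. \qed

\subsection{The dissipative case}

Assume Hypothesis 5, and use its constant $K$ in the energy. For $Z=U-U'$, Hypothesis 5 and \eqref{eq:square} give
\begin{equation}\label{eq:diss}
-2\langle Z,[\Psi]\rangle+2\langle G_2Z_2,K[\Psi_2]+[b]\rangle+\varkappa(K)\|[\sigma_2]\|^2\le-2c_0\|Z\|^2 .
\end{equation}

\emph{Estimates on $\Phi_\delta$ and $F_\delta$.} Let $Z=U^{x,\delta}-U^{x',\delta}$ on $[0,1]$, where both solutions have the same noise. The spatial mean of $Z_1$ is $x-x'$ at all times. In the energy, replace the first term by the squared norm of $(-\Delta)^{-1/2}(Z_1-x+x')$. The derivative of this term is $-2\langle Z_1-x+x',[\Psi_1]\rangle$. The modified energy is nonnegative and vanishes at time $0$. It\^o's formula and \eqref{eq:diss} give the middle inequality in
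\[
c_0|x-x'|^2\le c_0\tn Z^2\le(x-x')\cdot(\Phi_\delta(x)-\Phi_\delta(x'))\le\Lambda|x-x'|\,\tn Z .
\]
In particular $\tn Z\le\Lambda|x-x'|/c_0$. So $\Phi_\delta$ is strongly monotone with constant $c_0$, and $\Phi_\delta,F_\delta$ are Lipschitz with constant $\Lambda^2/c_0$.

\emph{The zeros of $L$ lie on a graph.} Let $\tilde U$ be an approximate solution of the bare system on $[0,1]$, with initial datum $(x,0)$. Apply \eqref{eq:ito} and \eqref{eq:diss} to $Z=U^{x,\delta}-\tilde U$. The terms not contained in \eqref{eq:diss} are at most $c_0\|Z\|^2+C(\cE(Z)+D^2+\|m\|^2+\delta^2)$. By Gronwall's lemma,
\begin{equation}\label{eq:nofeedback}
\tn{U^{x,\delta}-\tilde U}\le C(\dfc+\tn m+\delta).
\end{equation}

Suppose $L(x,w,r)=0$. By Lemma \ref{lem:blocks}, for every $\eta>0$ there is an $\eta$-block with $\tn m\le\eta$. Tile $[0,1]\times\T$ with it as in Section \ref{sec:lower}. The resulting field $\bar U$ is an approximate solution of the bare system, with $p_1=w+\partial_t\zeta$. So \eqref{eq:tiledefect} and \eqref{eq:nofeedback} give $\limsup\tn{U^{x,\delta}-\bar U}\le C\eta$. Since $\iint\partial_t\zeta=0$, we deduce from \eqref{eq:tiledefect} and \eqref{eq:lln} that
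\[
\limsup_{\delta\to0}\big(|\Phi_\delta(x)-w|+|F_\delta(x)-r|\big)\le C\eta .
\]
Let $\mathcal D$ be the set of $x$ for which $L(x,\cdot,\cdot)$ has a zero. We have shown that $\Phi$ and $F$ exist on $\mathcal D$, and that $(\Phi(x),F(x))$ is the only such zero. On $\mathcal D$ they inherit the estimates for $\Phi_\delta$ and $F_\delta$.

Two $L^2$ solutions $\varphi,\varphi'$ of the averaged equation with values in $\mathcal D$ satisfy
\[
\frac d{dt}\|\varphi-\varphi'\|_{-1}^2\le-2c_0\|\varphi-\varphi'\|^2+C\|\varphi-\varphi'\|_{-1}\|\varphi-\varphi'\|\le C\|\varphi-\varphi'\|_{-1}^2 .
\]
Such solutions are therefore determined by their initial data. The same holds with $F$ replaced by $0$.

\emph{Every $x$ belongs to $\mathcal D$.} Suppose that the Lagrangian of the bare system vanishes at $(x',w,r)$. Then $r=0$, and by Proposition \ref{prop:L} there is a viable sequence of cost zero. Along a subsequence, $\tn m\to0$ and $\E\int_\cC f_1(U)$ converges. This subsequence is viable for the original system. Hence $x'\in\mathcal D$ and $w=\Phi(x')$.

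Now apply Theorem \ref{thm:ldp} to the bare system with initial datum $(x,0)$. Its good rate function has a zero. This gives a solution of $\partial_t\varphi=\Delta\Phi(\varphi)$ with $\varphi(0)=x$ and values in $\mathcal D$ almost everywhere. By uniqueness, $\varphi$ coincides with all its spatial translates. Its mean is conserved, so $\varphi\equiv x$. Thus $x\in\mathcal D$.

It follows that \eqref{eq:inclusion} is the averaged equation, so $\{S=0\}$ consists of its unique solution $\bar X$. A good rate function is bounded away from zero on every closed set that contains none of its zeros. The upper bound of Theorem \ref{thm:ldp} now completes the proof of Theorem \ref{thm:avg}. \qed

\section{Remarks and possible extensions}\label{sec:remarks}

\subsection{The noise}

The condition $\hat\rho\ne0$ was used only in Lemma \ref{lem:stab}, and only on the ball $|k|\le k_*$. It is thus enough to force the frequencies at which the reaction can compete with diffusion. For constant $\sigma$ one may take $K=1$ in that lemma. Then $k_*$ depends only on $a$ and $\Lambda$, and every square integrable probability density of sufficiently short range is allowed.

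The noise $Q_\delta[\sigma(U)\dot W]$ includes additive colored noise in all dimensions and the usual multiplicative white noise for $d=1$. For nonconstant $\sigma$ and a smooth kernel, it differs from the form $\sigma(U)Q_\delta\dot W$, in which the coefficient is placed as in \cite{HSS}. Our proof does not cover that form, because the force would no longer cancel in Lemma \ref{lem:stab}.

\subsection{Other regimes and finer scales}

Our theorems concern the fast reaction scaling. They do not contain the theorem of \cite{HSS}, and we do not treat the regime $\sqrt\varepsilon/\delta\to\infty$. There the slow noise produces deviations at a smaller speed, and their rate should depend on which solution of \eqref{eq:inclusion} the system follows. When \eqref{eq:inclusion} has several solutions, Theorem \ref{thm:ldp} shows that none of them is exponentially unlikely at speed $\delta^{-(d+2)}$. We expect the selection among them to be governed by nucleation and the motion of interfaces, whose costs are of lower order than the volume. This question remains open.

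\appendix
\section{Changes of measure -- Proof of Lemma \ref{lem:entropy}}\label{app}

(i) This is F\"ollmer's construction \cite{Fo}. Let $\tilde\PP=\PP(\,\cdot\,|A)$, and let $\pi_t=\PP(A|\mathcal F_t^W)/\PP(A)$. By martingale representation, $d\pi=\langle\vartheta,dW\rangle$ for some $\vartheta$. Under $\tilde\PP$, the continuous process $\pi$ is positive on $[0,T]$. Put $u=\sqrt\kappa\,\vartheta/\pi$. By Girsanov's theorem for absolutely continuous measures, $\tilde W=W-\kappa^{-1/2}\int_0^\cdot u\,ds$ is a Wiener process under $\tilde\PP$. So $U^\delta$ solves \eqref{eq:controlled} with noise $\tilde W$ and force $\sigma(U^\delta)u$. It remains square integrable because the density of $\tilde\PP$ is bounded.

Let $\tau_i$ be the first time at which $\int_0^t\|u\|^2ds$ reaches $i$, or $T$ if there is none. It\^o's formula for $\log\pi$ gives
\[
\frac1{2\kappa}\tilde\E\int_0^{\tau_i}\|u\|^2dt=\tilde\E\log\pi_{\tau_i}\le-\log\PP(A).
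\]
Letting $i\to\infty$ proves (i).

(ii) Let $u=\sigma(U)^{-1}m$, define $\tau_i$ as above, and set
\[
\frac{d\mathbf Q}{d\PP}=\exp\Big(-\kappa^{-1/2}\int_0^{\tau_i}\langle u,dW\rangle-\frac1{2\kappa}\int_0^{\tau_i}\|u\|^2dt\Big).
\]
Under $\mathbf Q$, the process $W+\kappa^{-1/2}\int_0^{\cdot\wedge\tau_i}u\,ds$ is a Wiener process. By pathwise uniqueness, $U$ agrees up to time $\tau_i$ with the solution of \eqref{eq:system} driven by it. For $A_i=\{\Xi(U)\in O,\ \tau_i=T\}$ we thus have $\PP(\Xi^\delta\in O)\ge\mathbf Q(A_i)$.

The relative entropy of $\PP$ with respect to $\mathbf Q$ is at most $\kappa^{-1}\E\iint c(U,m)$. Restricting both measures to the partition $\{A_i,A_i^c\}$ can only decrease it. This gives
\[
-\PP(A_i)\log\mathbf Q(A_i)\le\kappa^{-1}\E\iint c(U,m)+\log2 .
\]
As $i\to\infty$, $\PP(A_i)$ tends to $\PP(\Xi(U)\in O)$, and (ii) follows. \qed

\end{document}
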